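\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PS}{P\Sigma_n^+}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Closed forms and the upper McCool groups]
{Closed forms, Chen ranks, and resonance of the upper McCool groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu and Wang obtained the Chen ranks, the first resonance variety, and the
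components of the resonance scheme of the upper McCool group $\PS$ from a
Gr\"obner basis for its infinitesimal Alexander invariant. We give a short
proof of all three results. The graded dual of that module is a space of closed
polynomial $2$-forms, and two elementary lemmas produce a basis of this space.
Counting the basis gives the Chen ranks. Reading off its coefficients gives an
explicit primary decomposition of the ideal of the resonance scheme.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{The upper McCool groups}
Let $F_n$ be the free group on $a_1,\dots,a_n$. For $i\ne j$, let $\alpha_{ij}$
be the automorphism of $F_n$ which conjugates $a_i$ by $a_j$ and fixes the other
generators. These automorphisms generate the basis-conjugating group studied by
McCool \cite{Mc}, and those with $i>j$ generate the \emph{upper McCool group}
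$\PS$.

Like the pure braid group $P_n$, the group $\PS$ is an iterated semidirect
product of free groups of ranks $1,\dots,n-1$, and the two groups have the same
Betti numbers and lower central series ranks. Cohen, Pakianathan, Vershinin, and
Wu \cite{CPVW} asked if they are isomorphic. Suciu and Wang \cite{SW} showed
that they are not for $n\ge 4$, by computing finer invariants of $\PS$. The
three theorems in this introduction are theirs. The purpose of this note is to
prove them more simply.

\subsection{Chen ranks}
For a finitely generated group $G$, the \emph{Chen rank} $\theta_q(G)$ is the
rank of the $q$-th lower central series quotient of $G/G''$; see \cite{Ch}. The
main result of \cite{SW} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}; proved in \S\ref{sec:chen}]
\label{thm:chen}
For every $n\ge 1$, the group $\PS$ has $\theta_1=\binom n2$,
$\theta_2=\binom n3$, and, for $q\ge 3$,
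\[
\theta_q=\binom{n+1}{4}+\sum_{r=3}^{q}\binom{n+r-2}{r+1}
=\binom{n+q-1}{q+1}-\binom n2+\binom n4 .
\]
\end{theorem}

The case $n=4$, $q\gg 0$ had been computed by Cohen and Schenck
\cite[Remark 4.1]{CSc}. The general formulas expressing Chen ranks through
resonance \cite{CSc, AFRS1, AFRS2}, which recently led to a proof of Suciu's
conjecture on hyperplane arrangements \cite{AFRS3}, do not cover $\PS$ for
$n\ge 4$. They concern large $q$, and their isotropy and separability
hypotheses fail here.

The only earlier proof of Theorem \ref{thm:chen} that we know is the one in
\cite{SW}. It presents the infinitesimal Alexander invariant $\fB_n$ of $\PS$ by
twelve families of relations, adds two more, and verifies Buchberger's
criterion on fifty families of $S$-polynomials. We start from the same standard
facts: the cohomology ring \cite{CPVW}, $1$-formality \cite{BP}, and the
description of the Chen ranks of a $1$-formal group \cite{PS}. We then pass to
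the dual of $\fB_n$, which consists of the closed forms
\[
\sum_{k<j<i} f_{ijk}\; du_{ij}\wedge d(u_{ik}-u_{jk})
\]
with polynomial coefficients. Lemmas \ref{lem:column} and \ref{lem:E} find all
such forms, and they replace the whole Gr\"obner basis computation. No result
of \cite{SW} is used.

The tools are classical. Differential forms entered the subject in Chen's paper
\cite{Ch}. The duality that we use is, in other language, the relation between
Chen ranks and linear syzygies over the exterior algebra found by Fr\"oberg and
L\"ofwall \cite{FL} and by Schenck and Suciu \cite{SS}. Computing an annihilator
by differentiation is Macaulay's method of inverse systems
\cite[\S21.2]{Ei}.

\subsection{Resonance varieties}
The \emph{first resonance variety} $\cR_1(G)$ consists of the classes
$a\in H^1(G;\C)$ such that $ab=0$ for some $b\in H^1(G;\C)$ outside $\C a$. Let
$\{u_{ij}\}_{j<i}$ be the basis of $H^1(\PS;\C)$ dual to the generators
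$\alpha_{ij}$. For $2\le j<i\le n$, put
\begin{equation}
\label{eq:L}
L_{ij}=\spn\{u_{ij},\ u_{i1}-u_{j1},\ \dots,\ u_{i,j-1}-u_{j,j-1}\},
\qquad L'_{ij}=\C\, u_{ij}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{SW}}; proved in \S\ref{sec:res}]
\label{thm:res}
For $n\ge 3$, the irreducible components of $\cR_1(\PS)$ are the
$j$-dimensional subspaces $L_{ij}$, $2\le j<i\le n$. Any two of them meet only
in $0$, and the cup product has rank $\binom{j-1}{2}$ on $\bw^2L_{ij}$.
\end{theorem}

\subsection{The resonance scheme}
The annihilator of $\fB_n$ puts a scheme structure on $\cR_1(\PS)$.

\begin{theorem}[{\cite[Theorem 1.6]{SW}}; proved in \S\ref{sec:scheme}]
\label{thm:scheme}
For $n\ge 3$, the scheme defined by $\Ann\fB_n$ has as isolated components the
subspaces $L_{ij}$, $2\le j<i\le n$, and as embedded components the lines
$L'_{ij}$, $3\le j<i\le n$.
\end{theorem}

Both theorems will follow from an explicit formula for $\Ann\fB_n$, given in
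Proposition \ref{prop:ann}.

\section{The infinitesimal Alexander invariant and closed forms}
\label{sec:alex}

\subsection{A presentation}
Let $G$ be a finitely presented group, and set
\[
V=H^1(G;\C),\qquad K=\ker\big(\bw^2V\to H^2(G;\C)\big),\qquad S=\Sym(V^*).
\]
Fix dual bases $\{u_e\}$ of $V$ and $\{x_e\}$ of $V^*$. The \emph{holonomy Lie
algebra} $\fh$ is the free Lie algebra on $V^*$ modulo the ideal generated by
$K^\perp\subseteq\bw^2V^*$. The group $G$ is \emph{$1$-formal} if its Malcev Lie
algebra, taken over $\C$, is isomorphic as a filtered Lie algebra to the degree
completion of $\fh$. The \emph{infinitesimal Alexander invariant} is the
$S$-module $\fB(G)=\fh'/\fh''$. We grade it by bracket length, so its generators
have degree $2$.

\begin{theorem}[Papadima--Suciu {\cite[Theorems 4.2 and 6.2]{PS}}]
\label{thm:PS}
The module $\fB(G)$ is the cokernel of the composite
\begin{equation}
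\label{eq:pres}
S\otimes\bw^3V^*\xrightarrow{\ \sum_e x_e\otimes\iota_e\ }
S\otimes\bw^2V^*\longrightarrow S\otimes\big(\bw^2V^*/K^\perp\big)=S\otimes K^*,
\end{equation}
where $\iota_e$ is contraction with $u_e$. If $G$ is $1$-formal, then
$\theta_q(G)=\dim\fB(G)_q$ for all $q\ge 2$.
\end{theorem}

\subsection{The dual module}
Let $R=\Sym(V)=\C[u_e]$. We regard $R\otimes\bw V$ as the algebra of polynomial
differential forms in the variables $u_e$, writing $du$ for $1\otimes u$. Each
$u_e$ and each $du_e$ has \emph{weight} $1$. The ring $S$ acts on polynomials
and on forms by letting $x_e$ apply $\partial/\partial u_e$ to the coefficients.
Call a $2$-form \emph{admissible} if it lies in $R\otimes K$, and let $Z(G)$ be
the space of closed admissible forms, graded by weight.

\begin{lemma}
\label{lem:dual}
The $S$-module $Z(G)$ is the graded dual of $\fB(G)$. In particular,
$\dim Z(G)_q=\dim\fB(G)_q$ and $\Ann Z(G)=\Ann\fB(G)$.
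\end{lemma}

\begin{proof}
The pairing $\langle s,f\rangle=(s\cdot f)(0)$ of $S$ with $R$ is perfect in
each degree, and it makes multiplication by $x_e$ adjoint to
$\partial/\partial u_e$. Contraction with $u_e$ is adjoint to left
multiplication by $du_e$. Hence the transpose of \eqref{eq:pres} is the exterior
derivative $d\colon R\otimes K\to R\otimes\bw^3V$, whose kernel is $Z(G)$.
\end{proof}

\subsection{The support}
The next fact is well known, see \cite{MS}; we include the argument.

\begin{lemma}
\label{lem:supp}
Away from the origin, $\cR_1(G)$ is the zero set of $\Ann\fB(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pres}, the fiber of $\fB(G)$ at a point $a\in V$ is dual to
$\{\kappa\in K\mid a\wedge\kappa=0\}$. If $a\ne 0$, this space equals
$K\cap(a\wedge V)$, and so it is nonzero exactly when $a\in\cR_1(G)$.
\end{proof}

\section{A basis for the dual of \texorpdfstring{$\fB(\PS)$}{the Alexander invariant}}
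\label{sec:basis}

\subsection{The admissible forms}
From now on $G=\PS$, a finitely presented group. We write $\fB_n=\fB(G)$ and
$Z=Z(G)$, and we use two published facts about $G$.

\begin{theorem}[{\cite{CPVW}}]
\label{thm:ring}
The algebra $H^*(\PS;\C)$ is the exterior algebra on the classes $u_{ij}$,
$1\le j<i\le n$, modulo the ideal generated by the elements
$u_{ij}\wedge(u_{ik}-u_{jk})$ with $k<j<i$.
\end{theorem}

\begin{theorem}[{\cite[\S5]{BP}}]
\label{thm:formal}
The group $\PS$ is $1$-formal.
\end{theorem}

Thus the admissible forms are the $R$-linear combinations of the forms
\[
\omega_{ijk}=du_{ij}\wedge d(u_{ik}-u_{jk}),\qquad 1\le k<j<i\le n .
\]
These are independent over $R$, since $du_{ij}\wedge du_{ik}$ occurs only in
$\omega_{ijk}$. We say that $u_{ij}$ and $du_{ij}$ lie in \emph{row} $i$ and
\emph{column} $j$, and we let $R_{<j}$ be the ring of polynomials in the
variables of columns $1,\dots,j-1$.

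\subsection{Splitting off the last column}
For $2\le j<i\le n$, let $E_{ij}$ be the vector space of $1$-forms
\[
\gamma=\sum_{k<j}g_k\,d(u_{ik}-u_{jk}),\qquad g_k\in R_{<j},
\]
such that $d\gamma$ is admissible. For $\gamma\in E_{ij}$ and $p\ge 1$, the form
\begin{equation}
\label{eq:lift}
d(u_{ij}^p\gamma)=p\,u_{ij}^{p-1}\sum_{k<j}g_k\,\omega_{ijk}+u_{ij}^p\,d\gamma
\end{equation}
is closed and admissible.

\begin{lemma}
\label{lem:column}
Every element of $Z$ is uniquely a finite sum of forms
$d(u_{ij}^p\gamma_{i,j,p})$, indexed by $2\le j<i\le n$ and $p\ge 1$, with
$\gamma_{i,j,p}\in E_{ij}$.
\end{lemma}

\begin{proof}
Say that a form has \emph{type} $(j,p)$ if each of its terms has exactly $p$
factors (variables or differentials) from column $j$, and none from later
columns. The operator $d$ preserves type, and both terms of $\omega_{ijk}$ have
one factor from column $j$ and one from column $k$. Hence $Z$ is the direct sum
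of its parts of type $(j,p)$, for $j\ge 2$ and $p\ge 1$. As \eqref{eq:lift} has
type $(j,p)$, it suffices to treat a form $\omega\in Z$ of this type.

Put $z_i=u_{ij}$ for $i>j$, and write
\[
\omega=\sum_{i>j}\sum_{k<j}f_{ik}\;dz_i\wedge d(u_{ik}-u_{jk})+\beta ,
\]
where $\beta$ is admissible and contains no $dz_i$. Each $f_{ik}$ is homogeneous
of degree $p-1$ in the $z$'s, with coefficients in $R_{<j}$. For distinct
$h,i>j$, the coefficient of $dz_h\wedge dz_i\wedge du_{ik}$ in $d\omega$ is
$\partial f_{ik}/\partial z_h$, so this derivative vanishes. Therefore
$f_{ik}=p\,z_i^{p-1}g_{ik}$ with $g_{ik}\in R_{<j}$. Set
$\gamma_i=\sum_{k<j} g_{ik}\,d(u_{ik}-u_{jk})$. Then
\[
\omega-\sum_{i>j}d(z_i^p\gamma_i)=\beta-\sum_{i>j}z_i^p\,d\gamma_i .
\]
This form is closed and contains no $dz_i$, so its coefficients do not depend on
the $z$'s. It also has type $(j,p)$ with $p\ge 1$, so it is zero. Thus
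$\omega=\sum_i d(z_i^p\gamma_i)$. Moreover, $d\gamma_i$ is the coefficient of
$z_i^p$ in $\beta$, and so it is admissible; that is, $\gamma_i\in E_{ij}$.
Uniqueness holds because the $f_{ik}$ determine the $\gamma_i$.
\end{proof}

\subsection{The spaces $E_{ij}$}
When $i$ and $j$ are fixed, we abbreviate $v_k=u_{ik}-u_{jk}$ for $k<j$. For
$l<k<j$, put
\[
\eta_{ijkl}=u_{jk}\,dv_l-(u_{il}-u_{kl})\,dv_k .
\]
This form lies in $E_{ij}$, because
\begin{equation}
\label{eq:deta}
d\eta_{ijkl}
=du_{jk}\wedge d(u_{il}-u_{jl})+d(u_{ik}-u_{jk})\wedge d(u_{il}-u_{kl})
=\omega_{ikl}-\omega_{jkl}.
\end{equation}

\begin{lemma}
\label{lem:E}
The forms $dm$, where $m$ is a nonconstant monomial in $v_1,\dots,v_{j-1}$,
together with the forms $\eta_{ijkl}$, where $l<k<j$, are a basis of $E_{ij}$.
\end{lemma}

\begin{proof}
These forms lie in $E_{ij}$. They are independent, since the $dm$ are
independent and closed, while the forms \eqref{eq:deta} are independent.

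Let $\gamma=\sum_k g_k\,dv_k\in E_{ij}$. Only columns $1,\dots,j-1$ occur in
$d\gamma$, so $d\gamma$ is an $R$-linear combination of the $\omega_{skl}$ with
$k<j$. Replace $du_{ik}$ by $du_{jk}$ for every $k<j$, leaving the coefficients
and all other differentials unchanged. This substitution kills
$d\gamma=\sum_k dg_k\wedge dv_k$. For $k<j$, it sends $\omega_{ikl}$ to
$\omega_{jkl}$ and fixes $\omega_{skl}$ when $s\ne i$. By the independence of
the $\omega$'s,
\[
d\gamma=\sum_{l<k<j}f_{kl}\,(\omega_{ikl}-\omega_{jkl})
\]
for some $f_{kl}\in R$. Applying $d$ gives
\begin{equation}
\label{eq:key}
\sum_{l<k<j}df_{kl}\wedge du_{ik}\wedge(du_{il}-du_{kl})
=\sum_{l<k<j}df_{kl}\wedge du_{jk}\wedge(du_{jl}-du_{kl}).
\end{equation}
Note that $du_{kl}$ lies in neither row $i$ nor row $j$. The coefficient of
$du_{it}\wedge du_{jk}\wedge du_{jl}$ in \eqref{eq:key} is $0$ on the left and
$\partial f_{kl}/\partial u_{it}$ on the right. So no $df_{kl}$ contains a
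differential from row $i$. The terms of \eqref{eq:key} with two differentials
from row $i$ now give $\sum df_{kl}\wedge du_{ik}\wedge du_{il}=0$, whence
$df_{kl}=0$ for all $l<k<j$.

Thus the $f_{kl}$ are constants. By \eqref{eq:deta}, the form
$\gamma-\sum f_{kl}\,\eta_{ijkl}$ is closed, and so it equals $dF$ for some
$F\in R$. Since $dF$ is an $R$-linear combination of the $dv_k$, extending the
$v_k$ to a system of linear coordinates shows that
$F\in\C[v_1,\dots,v_{j-1}]$.
\end{proof}

The two lemmas together describe $Z$ completely.

\begin{theorem}
\label{thm:basis}
The following forms, for $2\le j<i\le n$ and $p\ge 1$, are a basis of $Z$:
\begin{enumerate}
\item[(a)] $d(u_{ij}^p)\wedge dm$, of weight $p+\deg m$, where $m$ is a
nonconstant monomial in the $j-1$ differences $u_{ik}-u_{jk}$, $k<j$;
\item[(b)] $d(u_{ij}^p\,\eta_{ijkl})$, of weight $p+2$, where $1\le l<k<j$.\qed
\end{enumerate}
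\end{theorem}

\begin{remark}
The two families account for the two summands of the Hilbert series in
\cite[Theorem 5.1]{SW}. Family (b) comes from the relations \eqref{eq:deta},
which lie in $K\cap(L_{ij}\wedge V)$ but not in $\bw^2L_{ij}$. The existence of
such relations says that $L_{ij}$ is not separable for $j\ge 3$, in the sense of
\cite{AFRS1}.
\end{remark}

\section{The Chen ranks of \texorpdfstring{$\PS$}{the upper McCool groups}}
\label{sec:chen}

\subsection{Counting the basis}

\begin{proof}[Proof of Theorem \ref{thm:chen}]
We have $\theta_1=\dim V=\binom n2$. For $q\ge 2$, Theorems \ref{thm:PS} and
\ref{thm:formal} and Lemma \ref{lem:dual} give $\theta_q=\dim Z_q$, so we count
the forms of weight $q$ in Theorem \ref{thm:basis}.

For fixed $i$ and $j$, those of family (a) correspond to the nonconstant
monomials of degree at most $q-1$ in $j-1$ variables. There are
$\binom{q+j-2}{q-1}-1$ of these. This number is $0$ for $j=1$, so the total is
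\[
\sum_{1\le j<i\le n}\left[\binom{q+j-2}{q-1}-1\right]
=\sum_{i=2}^n\binom{q+i-2}{q}-\binom n2=\binom{n+q-1}{q+1}-\binom n2 .
\]
For $q=2$ this equals $\binom n3$, and family (b) contributes nothing. For
$q\ge 3$, family (b) contributes one form for each quadruple $l<k<j<i$, which
adds $\binom n4$. This proves the second expression for $\theta_q$. The first
follows from Pascal's rule, which gives
\[
\binom{n+q-1}{q+1}-\binom n2=\binom n3+\sum_{r=3}^q\binom{n+r-2}{r+1}
\]
and $\binom n3+\binom n4=\binom{n+1}4$.
\end{proof}

\subsection{Comparison with the pure braid groups}
As in \cite{SW}, the question from \cite{CPVW} is settled by $\theta_4$.

\begin{corollary}[{\cite[Corollary 1.2]{SW}}]
For $n\ge 4$, no two of the groups $P_n$, $\PS$, and
$\Pi_n=F_1\times\dots\times F_{n-1}$ are isomorphic.
\end{corollary}

\begin{proof}
Put $a=\binom{n+1}4$ and $b=\binom{n+2}5=\frac{n+2}{5}\,a$, so that $b>a$. Cohen
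and Suciu \cite{CSu} showed that $\theta_4(P_n)=3a$ and $\theta_4(\Pi_n)=3b$.
Theorem \ref{thm:chen} gives $\theta_4(\PS)=2a+b$.
\end{proof}

\section{The first resonance variety}
\label{sec:res}

\subsection{The annihilator of $\fB_n$}
For a subspace $L\subseteq V$, let $I(L)\subseteq S$ be its vanishing ideal. For
$3\le j<i\le n$, define
\[
T_{ij}=\spn\{u_{ij},\ u_{jk},\ u_{il}-u_{kl}\mid 1\le l<k<j\},\qquad
Q_{ij}=I(T_{ij})+I(L'_{ij})^2 .
\]

\begin{prop}
\label{prop:ann}
The ideal $Q_{ij}$ is primary, with radical $I(L'_{ij})$, and for $n\ge 3$,
\begin{equation}
\label{eq:ann}
\Ann\fB_n=\bigcap_{2\le j<i\le n}I(L_{ij})\ \cap\bigcap_{3\le j<i\le n}Q_{ij}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:dual}, an element of $S$ annihilates $\fB_n$ if and only if it
kills all the coefficients, with respect to the $\omega$'s, of the forms in
Theorem \ref{thm:basis}. Fix $i$ and $j$, and put $z=u_{ij}$. By \eqref{eq:lift}
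and \eqref{eq:deta}, these forms are
\begin{align*}
d(z^p)\wedge dm&=p\,z^{p-1}\sum_{k<j}\frac{\partial m}{\partial v_k}\,\omega_{ijk},\\
d(z^p\eta_{ijkl})&=p\,z^{p-1}\big(u_{jk}\,\omega_{ijl}-(u_{il}-u_{kl})\,\omega_{ijk}\big)
+z^p(\omega_{ikl}-\omega_{jkl}).
\end{align*}
The coefficients in the first line span $\Sym(L_{ij})$. Those in the second
line, which occurs only for $j\ge 3$, span $\C[z]\cdot T_{ij}$.

If $\{e_s\}$ is any basis of $V$, with dual basis $\{y_s\}$, then the
annihilator of a monomial $e^{\lambda}\in R$ is spanned by the monomials
$y^{\mu}$ for which $e^{\mu}$ does not divide $e^{\lambda}$. Taking a basis
which extends a basis of $L_{ij}$, we see that $\Sym(L_{ij})$ has annihilator
$I(L_{ij})$. Taking one which extends a basis $e_1=z,e_2,\dots,e_r$ of $T_{ij}$,
we see that $\C[z]\cdot T_{ij}$ has annihilator
\[
(y_s\mid s>r)+(y_s\mid s>1)^2=Q_{ij}.
\]
This proves \eqref{eq:ann}. Finally,
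$S/Q_{ij}=\C[y_1,\dots,y_r]/(y_2,\dots,y_r)^2$, and the zero divisors of this
ring are the elements of the nilpotent ideal $(y_2,\dots,y_r)$. So $Q_{ij}$ is
primary, with radical $(y_s\mid s>1)=I(L'_{ij})$.
\end{proof}

\subsection{Components and isotropy}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Since $L'_{ij}\subset L_{ij}$, the zero set of \eqref{eq:ann} is
$\bigcup L_{ij}$. By Lemma \ref{lem:supp} this is $\cR_1(\PS)$, as both sets
contain $0$.

A nonzero vector of $L_{ij}$ has a nonzero component in some column $k\le j$.
That component is a multiple of $u_{ik}-u_{jk}$ if $k<j$, and of $u_{ij}$ if
$k=j$. In either case it determines the pair $(i,j)$. So distinct subspaces
$L_{ij}$ meet only in $0$, and hence they are the irreducible components.

The space $\bw^2L_{ij}$ has a basis made of the elements $u_{ij}\wedge v_k$,
which lie in $K$, and the $\binom{j-1}2$ elements $v_k\wedge v_l$ with $l<k<j$.
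The latter are independent modulo $K$. Indeed, the term $u_{ik}\wedge u_{jl}$
occurs in $v_k\wedge v_l$, in no other element of this basis, and in none of the
relations of Theorem \ref{thm:ring}. So the cup product has rank
$\binom{j-1}{2}$ on $\bw^2L_{ij}$.
\end{proof}

\section{The scheme structure}
\label{sec:scheme}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
The ideals on the right of \eqref{eq:ann} are primary, and their radicals
$I(L_{ij})$ and $I(L'_{ij})$ are all distinct. It remains to see that none of
these ideals can be omitted. This is clear for $I(L_{ij})$, since a point of
$L_{ij}\setminus L'_{ij}$ lies in the zero set of no other ideal in the list.

Suppose that $Q_{ij}$ can be omitted. Then it contains the product of all the
other ideals. If $(s,t)\ne(i,j)$, then $u_{ij}\notin L_{st}$, so neither
$I(L_{st})$ nor $Q_{st}$ is contained in $I(L'_{ij})$. As $Q_{ij}$ is
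$I(L'_{ij})$-primary, it follows that $I(L_{ij})\subseteq Q_{ij}$. Comparing
linear forms gives $T_{ij}\subseteq L_{ij}$. This is false, because $j\ge 3$
and $u_{j2}\in T_{ij}\setminus L_{ij}$.

Hence \eqref{eq:ann} is a minimal primary decomposition. Its isolated components
are the $L_{ij}$, and its embedded components are the lines $L'_{ij}$ with
$j\ge 3$.
\end{proof}

\end{document}
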